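\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}

\title{A short proof that harmonic functions of finite energy on lamplighter graphs are constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Georgakopoulos's theorem that every harmonic function of finite Dirichlet energy on a lamplighter graph, with a locally finite base graph and a finite lamp graph, is constant. The idea is to duplicate one lamp.
\end{abstract}

\section{Introduction}

The lamplighter graph $G\wr H$ describes a walker on a graph $G$ who finds a lamp at every vertex and may change its state along the edges of a second graph $H$. If $G$ and $H$ are Cayley graphs, then $G\wr H$ is a Cayley graph of a wreath product of the two groups.

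Such graphs can carry non-constant bounded harmonic functions: by the work of Kaimanovich and Vershik \cite{KV}, this happens for $\Z^d\wr\Z_2$ with $d\geq 3$. Finite energy is a more restrictive requirement. Karlsson asked whether it forces a harmonic function on $T\wr\Z_2$ to be constant when $T$ is a regular tree, and Georgakopoulos \cite{Geo} answered this with the following theorem.

\begin{theorem}[\cite{Geo}]\label{main}
If $G$ is a connected locally finite graph and $H$ is a finite connected graph with at least one edge, then every harmonic function of finite Dirichlet energy on $G\wr H$ is constant.
\end{theorem}

The proof in \cite{Geo}, the only one we know of in this generality, rests on a criterion that strengthens a result of Markvorsen, McGuinness and Thomassen \cite{MMT}: it suffices to join any two disjoint rays by edge-disjoint paths of linearly growing length. Most of the work lies in constructing these paths. As the two rays may disagree about many lamps, one recursively builds subtrees of $G$ adapted to the rays, and each path crosses its tree twice and then tours it to reset the lamps. Gournay \cite{Gou} gave another proof for graphs $G$ with at most two ends. It also covers gradients in $\ell^p$ and some infinite $H$, but relies on results about spanning lines, isoperimetry and the Liouville property.

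In this paper we prove Theorem~\ref{main} from the maximum principle and the Cauchy--Schwarz inequality alone. We install a second lamp at one vertex $o$ of $G$, and subtract the two values of the harmonic function obtained by reading one lamp or the other. The difference is again harmonic and of finite energy, and it vanishes whenever the two lamps agree. To reach one of its zeros, the lamplighter only has to walk straight to $o$ and adjust a single lamp, however many others are lit. Thus no rays, trees or tours are needed.

Several ingredients come from earlier work. The use of disjoint paths of linear length against the divergence of $\sum 1/n$, and of a freshly switched lamp to keep the paths disjoint, is taken from \cite{Geo}. Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} treat slowly growing harmonic functions over recurrent base groups one lamp at a time, by coupling two random walks that differ in that lamp only; the duplicated lamp can be seen as a graph version of such a coupling. Amir, Gerasimova and Kozma \cite[Theorem~4]{AGK}, studying gradients that tend to zero when the base is $\Z$, combine a coupling of this kind with a path that lights a distant lamp and returns to the origin to correct the lamp there. Both arguments need the random walk on the base to return to the origin, whereas the one below works for every $G$.

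\section{Definitions}

Let $G$ and $H$ be as in Theorem~\ref{main}, and fix $s_0\in V(H)$. A lamp takes its states in $V(H)$, and is \emph{lit} if its state is not $s_0$. A \emph{configuration} is a map $C\colon V(G)\to V(H)$, specifying the state of a lamp at each vertex of $G$, in which only finitely many lamps are lit. The vertices of the \emph{lamplighter graph} $L=G\wr H$ are the pairs $(C,x)$, where $C$ is a configuration and $x\in V(G)$ is the position of the lamplighter. Its edges are his moves: he can \emph{walk} from $(C,x)$ to $(C,y)$ if $xy\in E(G)$, and he can \emph{switch} from $(C,x)$ to $(C',x)$ if $C$ and $C'$ agree outside $x$ and $C(x)C'(x)\in E(H)$. The graph $L$ is connected and locally finite.

A real function $\phi$ on the vertices of a locally finite graph is \emph{harmonic} if $\sum_{v\sim u}(\phi(v)-\phi(u))=0$ for every vertex $u$. For an edge $e=uv$ put $w_\phi(e):=(\phi(u)-\phi(v))^2$. The \emph{(Dirichlet) energy} of $\phi$ is $W(\phi):=\sum_e w_\phi(e)$. The harmonic functions of finite energy form a vector space.

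We write $\partial K$ for the set of vertices outside a vertex set $K$ that have a neighbour in $K$. The \emph{maximum principle} says that if the graph is infinite and connected, and $K$ is finite and non-empty, then the maximum of a harmonic function over $K\cup\partial K$ is attained in $\partial K$. Indeed, a maximum attained at a vertex of $K$ is attained at all its neighbours, and so it spreads along a path to $\partial K$. For the same reason, harmonic functions on a finite connected graph are constant.

\section{Proof of Theorem~\ref{main}}

We first show that no single lamp has any influence.

\begin{lemma}\label{onelamp}
Suppose that $G$ is infinite, and let $\phi$ be a harmonic function of finite energy on $L$. If two configurations $A,B$ differ at only one vertex $o$, then $\phi(A,y)=\phi(B,y)$ for every $y\in V(G)$.
\end{lemma}

\begin{proof}
Put $h:=|V(H)|$. Install a second lamp at $o$, and let the lamplighter switch either lamp when he is at $o$. Formally, the resulting graph $L^+$ consists of $h$ copies of $L$, one for each state $t\in V(H)$ of the second lamp, with vertices written $(C,x,t)$, together with the joining edges $(C,o,t)(C,o,t')$ for $tt'\in E(H)$. It is infinite, connected and locally finite.

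The function $\phi^+(C,x,t):=\phi(C,x)$ equals $\phi$ on each copy and does not change along the joining edges, so it is harmonic and has energy $hW(\phi)$. Exchanging the states of the two lamps at $o$ is an automorphism $\sigma$ of $L^+$. Hence
\[
\psi:=\phi^+-\phi^+\circ\sigma
\]
is harmonic, has finite energy, and vanishes wherever the two lamps at $o$ agree. Its value at $z:=(A,y,B(o))$ is $\varepsilon:=\phi(A,y)-\phi(B,y)$. Suppose that $\varepsilon\neq0$; by symmetry in $A$ and $B$ we may assume that $\varepsilon>0$.

Let $K_n$ be the set of vertices of $L^+$ in which the lamplighter and all lit lamps are at distance less than $n$ from $o$ in $G$. This set is finite, and there is $n_0\geq1$ such that $z\in K_n$ for all $n\geq n_0$. For each such $n$, the maximum principle gives a vertex $z_n\in\partial K_n$ with $\psi(z_n)\geq\varepsilon$. One can leave $K_n$ only by walking, so in $z_n$ the lamplighter is at distance exactly $n$ from $o$, while all lit lamps are at distance less than $n$.

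Starting from $z_n$, let him light the lamp where he stands, walk to $o$ along a shortest path, and make the second lamp agree with the first using as few switches as possible. This traces a path $P_n$ in $L^+$ from $z_n$ to a zero of $\psi$, with at most $1+n+(h-1)=n+h$ edges. By the Cauchy--Schwarz inequality,
\[
\varepsilon^2\leq\psi(z_n)^2\leq(n+h)\sum_{e\in E(P_n)}w_\psi(e).
\]
The lamp he lit at distance $n$ stays lit, so $P_n$ lies in $K_{n+1}\setminus K_n$. The paths $P_n$ are therefore pairwise disjoint, and we obtain the contradiction
\[
W(\psi)\geq\sum_{n\geq n_0}\frac{\varepsilon^2}{n+h}=\infty.\qedhere
\]
\end{proof}

The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\phi$ be a harmonic function of finite energy on $L$. If $G$ is finite, then so is $L$, and $\phi$ is constant. Suppose that $G$ is infinite. Any two configurations differ at finitely many vertices, so Lemma~\ref{onelamp} shows that $\phi(C,x)=f(x)$ for some function $f$ on $V(G)$. An edge $xy$ of $G$ gives rise to infinitely many edges $(C,x)(C,y)$ of $L$, one for each configuration $C$, and each of them contributes $(f(x)-f(y))^2$ to $W(\phi)<\infty$. Thus $f(x)=f(y)$. As $G$ is connected, $\phi$ is constant.
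\end{proof}

The duplication relies on $H$ being finite, since it multiplies the energy by $|V(H)|$. So this argument does not address the question, posed at the end of \cite{Geo}, of what happens for infinite locally finite $H$.

\end{document}
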